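\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,algorithm,algorithmic}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\X{{\mathbf{X}}}\def\Y{{\mathbf{Y}}}\def\Z{{\mathbf{Z}}}\def\W{{\mathbf{W}}}
\def\U{{\mathbf{U}}}\def\I{{\mathbf{I}}}\def\M{{\mathbf{M}}}\def\G{{\mathbf{G}}}
\def\Q{{\mathbf{Q}}}\def\N{{\mathbf{N}}}\def\bP{{\mathbf{P}}}\def\A{{\mathbf{A}}}
\def\bu{{\mathbf{u}}}\def\bv{{\mathbf{v}}}\def\be{{\mathbf{e}}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

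\title{Matrix Exponentiated Gradient with Bounded Rank:\\ Global Convergence, Acceleration and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimizing a convex function, $\beta$-smooth with respect to the nuclear norm, over the spectrahedron. Garber and Kaplan showed that if an optimal solution of rank $r^*$ satisfies strict complementarity with gap $\delta$, then a low-rank variant of the Matrix Exponentiated Gradient (MEG) method converges at rate $O(1/t)$ from a warm start.

We remove the warm start and accelerate the rate. Our method is deterministic, computes $2r^*$ eigenvectors per iteration, and only stores matrices of rank $O(r^*+\beta/\delta)$. From a cold start it reaches error $\epsilon$ in $O\big(\frac{\beta}{\delta}\log\frac{\beta}{\delta}+\sqrt{\beta\log(1+r^*)/\epsilon}\big)$ iterations, in any dimension. With a smaller rank budget $R\ge 6r^*$, it converges from every start whose error is at most a constant times $R\delta^2/\beta$. Without complementarity it reaches error $O(\beta/R)$. All three thresholds are optimal up to constant factors: beyond them, every first-order method that queries low-rank matrices needs exponentially many queries. We also treat stochastic gradients.
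\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq:problem}
\min_{\X\in\mS_n}f(\X),\qquad \mS_n=\{\X\in\mbS^n\mid \X\succeq0,\ \trace(\X)=1\},
\end{equation}
where $\mbS^n$ is the space of real symmetric $n\times n$ matrices. The function $f$ is convex and $\beta$-smooth, meaning that $\|\nabla f(\X)-\nabla f(\Y)\|_2\le\beta\|\X-\Y\|_*$ on $\mS_n$. Here $\|\cdot\|_2$ is the spectral norm and $\|\cdot\|_*$ is the nuclear norm. We fix an optimal solution $\X^*$, write $r^*=\rank(\X^*)$ and $f^*=f(\X^*)$, and call $f(\X)-f^*$ the \emph{error} of $\X$.

The Matrix Exponentiated Gradient (MEG) method \cite{TRW} is suited to this geometry, but each of its steps takes a full eigen-decomposition. Garber and Kaplan \cite{GK} gave a variant that computes only a few eigenvectors and stores a low-rank matrix plus a multiple of the identity. They assume \emph{strict complementarity with gap $\delta>0$}, that is, $\lambda_{n-r^*}(\nabla f(\X^*))-\lambda_n(\nabla f(\X^*))\ge\delta$. They prove rates of $O(1/t)$ with exact gradients and $O(1/\sqrt t)$ with stochastic gradients. Both rates require a warm start: the relative entropy between $\X^*$ and the first iterate must be at most of order $\rho_0^2$, where
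\begin{equation}\label{eq:GKradius}
\rho_0=\frac{\delta}{4}\Big[2\beta+\Big(1+\frac{2\sqrt{2r^*}}{\lambda_{r^*}(\X^*)}\Big)G\Big]^{-1},\qquad G=\max_{\X\in\mS_n}\|\nabla f(\X)\|_2 .
\end{equation}
They leave open how to find such a point, and whether either assumption is necessary.

We answer both questions, under the following weaker form of complementarity.

\begin{assumption}[average eigen-gap]\label{ass:gap}
For an integer $r$ and a scalar $\delta>0$,
\[
\frac1r\sum_{i=1}^r\big(\lambda_{n-i+1}(\nabla f(\X^*))-\lambda_n(\nabla f(\X^*))\big)\ge\delta .
\]
\end{assumption}

This holds for some $\delta>0$ exactly when the smallest eigenvalue of $\nabla f(\X^*)$ has multiplicity less than $r$. Strict complementarity with gap $\delta$ implies it with parameters $(2r^*,\delta/2)$, and also with $(r^*+1,\delta/(r^*+1))$.

Our method computes $r$ eigenvectors per iteration and keeps an iterate of rank at most $R$, for any chosen $R\ge3r$. We prove the following.
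\begin{enumerate}
\item \emph{No warm start.} Under Assumption \ref{ass:gap}, if $R\ge 1000\beta/\delta$ then the method converges from every start. After a burn-in of $O(\frac\beta\delta\log\frac\beta\delta)$ iterations its rate is $O(\beta\log(1+r)/t^2)$. This is the rate of accelerated full-rank MEG with $r$ in place of $n$.
\item \emph{Every rank budget.} For smaller $R$ the same rate holds from every start with error at most $R\delta^2/(1000\beta)$. Already for $R=O(r^*)$ this region contains the ball required in \cite{GK}, and it does not depend on $G$ or $\lambda_{r^*}(\X^*)$. Without Assumption \ref{ass:gap} the method reaches error $O(\beta/R)$.
\item \emph{Stochastic gradients.} With noise level $\sigma$, the leading term of the sample complexity is $\tilde O(\sigma^2/\epsilon^2)$, again with no warm start.
\item \emph{Lower bounds.} The rank $\beta/\delta$, the basin $R\delta^2/\beta$ and the floor $\beta/R$ are optimal up to constants among all methods that query low-rank matrices, even if a multiple of the identity may be added. In particular, some warm start is necessary for the method of \cite{GK}. Among deterministic dimension-independent guarantees, the burn-in is optimal up to a factor $O(\log^2(\beta/\delta))$.
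\end{enumerate}
We do not close this last gap. We also need at least $r^*+1$ eigenvectors where \cite{GK} needs $r^*$, and our storage is larger than theirs by at least a constant factor. Like \cite{GK}, we treat partial eigen-decompositions as exact and do not count the storage of the gradient.

The analyses of low-rank projected gradient \cite{G21} and low-rank mirror-prox \cite{GK2} are also local. The Frank--Wolfe method converges globally at rate $O(\beta/t)$, but its rank may grow by one in each step \cite{Jaggi}. For $r^*=1$, Garber \cite{G19} keeps the rank bounded independently of $\epsilon$, with a burn-in of $O((\beta_F/\delta)^3)$ steps, where $\beta_F\ge\beta$ is the Euclidean smoothness constant. The closest accelerated result we know is \cite{G25}. It uses $O(\sqrt{\beta_F/\epsilon})$ gradients and low-rank projections. Its gradient count has no burn-in, but it needs $\tilde O(\beta_F^2/\delta^2)$ further eigenvector computations, each of which may raise the rank. Linear rates are known under quadratic growth \cite{AHHL,DFXY,G26,QWZ}, which we do not assume. Sketching and dual methods \cite{YUTC,DYCTU} save storage by exploiting a small number of linear measurements, and fall outside our black-box model. On the negative side, Jaggi \cite{Jaggi} showed that rank $\Omega(\beta/\epsilon)$ may be needed when the optimum itself has high rank, and Waldspurger and Waters \cite{WW} constructed spurious critical points for the Burer--Monteiro factorization. Our rank lower bound holds for an optimum of rank two and for all low-rank methods.

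Several ingredients are borrowed. The acceleration template is that of Auslender and Teboulle \cite{AT}, used with stochastic gradients by Lan \cite{Lan}. Shifted entropies appear in \cite{BCN}, and a related spectral regularizer in \cite{GHS}. Charging truncation errors to the tail of the spectrum is the idea behind the Misra--Gries and Frequent Directions sketches \cite{MG,Liberty}. Our merging step is a deterministic relative of pivotal sampling \cite{DT}. What is new is a concave spectral potential that pays for all rank reductions and is itself controlled by the eigen-gap.

The paper proceeds as follows.
\begin{itemize}
\item Section \ref{sec:prelim} introduces the shifted entropy and the potential.
\item Section \ref{sec:method} describes the method, and Section \ref{sec:errors} bounds the errors of its low-rank steps.
\item Sections \ref{sec:det} and \ref{sec:stoch} prove convergence with deterministic and stochastic gradients.
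\item Section \ref{sec:lower} proves the lower bounds.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$. We write $\ip{\X}{\Y}=\trace(\X\Y)$ and $x_+=\max\{x,0\}$, and $\|\cdot\|_F$ is the Frobenius norm. Gradients are symmetric matrices. We use the standard eigenvalue inequalities of Weyl, Ky Fan and von Neumann \cite{Bhatia}. For $\X,\Y\in\mS_n$, the relative entropy $S(\X\|\Y)=\ip{\X}{\log\X-\log\Y}$ satisfies Pinsker's inequality $S(\X\|\Y)\ge\frac12\|\X-\Y\|_*^2$ \cite{Watrous}. An integer $1\le r\le n$ is fixed throughout, and
\[D:=1+\log(1+r)\le 2r .\]

\subsection{The shifted von Neumann entropy}
For $\X\succeq0$ let $\omega(\X)=\frac1r\trace\big[(\I+r\X)\log(\I+r\X)-r\X\big]$. This function is convex, with $\nabla\omega(\X)=\log(\I+r\X)$. Its Bregman distance is $B(\X,\Y)=\omega(\X)-\omega(\Y)-\ip{\nabla\omega(\Y)}{\X-\Y}$. For $\X,\Y\in\mS_n$,
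\begin{equation}\label{eq:breg}
B(\X,\Y)=\ip{\X+\I/r}{\log(\X+\I/r)-\log(\Y+\I/r)} .
\end{equation}

\begin{lemma}\label{lem:entropy}
For all $\X,\Y\in\mS_n$ we have $0\le B(\X,\Y)\le D$. If both matrices have rank at most $r$, then $B(\X,\Y)\ge\frac16\|\X-\Y\|_*^2$.
\end{lemma}
\begin{proof}
Since $\log(1+rx)\le rx$, we have $\omega(\X)\le\sum_i\lambda_i(\X)\log(1+r\lambda_i(\X))\le\log(1+r)$. Also $\ip{\nabla\omega(\Y)}{\X}\ge0$, and
\[\ip{\nabla\omega(\Y)}{\Y}-\omega(\Y)=\trace\big[\Y-\tfrac1r\log(\I+r\Y)\big]\le1 .\]
Together these give $B(\X,\Y)\le D$.

For the second claim, let $V$ be the sum of the ranges of $\X$ and $\Y$. The subspace $V^\perp$ contributes nothing to \eqref{eq:breg}. On $V$, both shifted matrices have trace $c=1+\dim(V)/r\le3$. Dividing them by $c$ and applying Pinsker's inequality gives $B(\X,\Y)\ge\|\X-\Y\|_*^2/(2c)$.
\end{proof}

\subsection{The challenge of low-rank updates far from the optimum}
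The analysis in \cite{GK} shows that each truncation is almost exact. Far from $\X^*$ this fails, because the gradient there need not have any eigen-gap. We allow large truncation errors, and show that they occur only when mass flows into the tail of the spectrum. The following quantity measures that mass.

\begin{definition}[tail mass]
For $\X\succeq0$ let $\tau_j(\X)=\sum_{i>j}\lambda_i(\X)$ and
\[\psi(\X)=\min_{0\le j<r}\ \frac{r}{r-j}\,\tau_j(\X).\]
\end{definition}

\begin{lemma}\label{lem:psi}
Let $\X,\Y\succeq0$.
\begin{enumerate}
\item[(a)] $N\lambda_N(\X)\le\psi(\X)\le\trace(\X)$ for every $r\le N\le n$.
\item[(b)] $\psi(a\X+b\Y)\ge a\psi(\X)+b\psi(\Y)$ for all $a,b\ge0$.
\item[(c)] For $\rho\ge0$, we have $\psi(\X)\ge r\rho$ if and only if $\sum_i\min\{\lambda_i(\X),\rho\}\ge r\rho$.
\item[(d)] Under Assumption \ref{ass:gap}, $\delta\psi(\X)\le f(\X)-f^*$ for every $\X\in\mS_n$.
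\end{enumerate}
\end{lemma}
\begin{proof}
(a) The upper bound is the term $j=0$. For the lower bound, use $\tau_j(\X)\ge(N-j)\lambda_N(\X)$ and $r(N-j)\ge N(r-j)$.

(b) By Ky Fan's principle, $\tau_j(\X)$ is the minimum of $\ip{\bP}{\X}$ over orthogonal projections $\bP$ of rank $n-j$. So $\psi$ is a minimum of linear functions.

(c) We have $\sum_i\min\{\lambda_i(\X),\rho\}=\min_{0\le j\le n}(j\rho+\tau_j(\X))$. The terms with $j\ge r$ are at least $r\rho$. The terms with $j<r$ are all at least $r\rho$ exactly when $\psi(\X)\ge r\rho$.

(d) Let $\nabla^*=\nabla f(\X^*)$, $z_0=0$ and $z_i=\lambda_{n-i+1}(\nabla^*)-\lambda_n(\nabla^*)$, so that $z_i$ is nondecreasing. Optimality gives $\ip{\nabla^*}{\X^*}=\lambda_n(\nabla^*)$. By convexity, von Neumann's inequality and summation by parts,
\begin{align*}
f(\X)-f^*&\ge\ip{\nabla^*-\lambda_n(\nabla^*)\I}{\X}\ge\sum_{i=1}^nz_i\lambda_i(\X)=\sum_{j=0}^{n-1}(z_{j+1}-z_j)\tau_j(\X)\\
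&\ge\psi(\X)\sum_{j=0}^{r-1}(z_{j+1}-z_j)\frac{r-j}{r}=\psi(\X)\cdot\frac1r\sum_{i=1}^rz_i\ge\delta\psi(\X).\qedhere
\end{align*}
\end{proof}

\section{The Accelerated MEG Method with Bounded Rank}\label{sec:method}

Fix an integer $R$ with $3r\le R\le n$. The method is built from two operations. The first is an MEG step applied to $\Z+\I/r$, in which only $r$ components are kept.

\begin{definition}[shifted MEG update]\label{def:meg}
Given $\Z\in\mS_n$, $\G\in\mbS^n$ and $\eta>0$, let $(\phi_i,\bu_i)_{i=1}^r$ be the top $r$ eigenpairs of $\M=\log(\I+r\Z)-\eta\G$. The update is
\[\Z_+=\frac1r\sum_{i=1}^r\big(e^{\phi_i-\nu}-1\big)_+\bu_i\bu_i^\top,\]
where $\nu$ is the unique scalar for which $\trace(\Z_+)=1$.
\end{definition}

The second operation reduces the rank. It pairs up small eigenvalues and moves the whole weight of each pair to one of its two eigenvectors.

\begin{definition}[merge]\label{def:merge}
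Let $\G\in\mbS^n$, and let $\W\in\mS_n$ have rank $R+q$ with $q\le r$ and eigenpairs $(\lambda_i,\bv_i)$. If $q\le0$, the merge is $\W_+=\W$. Otherwise, for $j=1,\dots,q$, pair the \emph{light} vector $\bv_{R+j}$ with the \emph{heavy} vector $\bv_{R+1-j}$, and set
\[a_j=\lambda_{R+j},\qquad b_j=\lambda_{R+1-j},\qquad d_j=\bv_{R+1-j}^\top\G\bv_{R+1-j}-\bv_{R+j}^\top\G\bv_{R+j}.\]
Relabel the pairs so that $d_1\ge\dots\ge d_q$. Let $p$ be the largest index with $d_p\ge32\beta(b_1+\dots+b_p)$, or $p=0$ if there is none. To form $\W_+$, give the weight $a_j+b_j$ to the light vector of pair $j$ if $j\le p$, and to its heavy vector if $j>p$. The other vector of the pair gets weight zero, and unpaired eigenvalues are unchanged.
\end{definition}

\begin{algorithm}[H]
\caption{Accelerated MEG with bounded rank for Problem \eqref{eq:problem}}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} ranks $r$ and $R\ge3r$, initial weight $\theta_0\in(0,1/2]$, integer burn-in length $K\ge0$
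\STATE \textbf{Initialization:} $\X_0,\Z_0\in\mS_n$ with $\rank(\X_0)\le R$ and $\rank(\Z_0)\le r$
\FOR{$t=0,1,\dots$}
\STATE $\theta_t=\big(1/\theta_0+(t-K)_+/2\big)^{-1}$, \quad $\eta_t=1/(12\beta\theta_t)$
\STATE $\Y_t=(1-\theta_t)\X_t+\theta_t\Z_t$
\STATE $\G_t=\nabla f(\Y_t)$, or an unbiased estimate of it in the stochastic setting
\STATE $\Z_{t+1}=$ shifted MEG update of $\Z_t$ with $\G_t$ and $\eta_t$
\STATE $\W_t=(1-\theta_t)\X_t+\theta_t\Z_{t+1}$
\STATE $\X_{t+1}=$ merge of $\W_t$ with $\G_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

All iterates lie in $\mS_n$. The rank of $\Z_t$ is at most $r$, that of $\X_t$ is at most $R$, and those of $\Y_t$ and $\W_t$ are at most $R+r$. Since $\log(\I+r\Z_t)$ has the same rank as $\Z_t$, an iteration needs the top $r$ eigenpairs of a rank-$r$ perturbation of $-\eta_t\G_t$. It also needs at most $2r$ products of $\G_t$ with a vector, and $O(nR^2)$ operations to diagonalize $\W_t$ from its factors. Apart from the gradient, the storage is $O(nR)$.

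We use the abbreviations
\[h_t=f(\X_t)-f^*,\qquad \psi_t=\psi(\X_t),\qquad B_t=B(\X^*,\Z_t),\qquad \gamma_t=\theta_t/\eta_t=12\beta\theta_t^2,\]
with $\theta_{-1}=\theta_0$ and $\gamma_{-1}=\gamma_0$. We always choose $K$ so that
\begin{equation}\label{eq:K}
h_0\le\beta\theta_0^2e^{\theta_0K}.
\end{equation}
For a \emph{cold start}, take any rank-one $\U\in\mS_n$ and set $\X_0=\Z_0=\bv\bv^\top$, where $\bv$ is a unit bottom eigenvector of $\nabla f(\U)$. Smoothness and convexity give
\[f(\X_0)\le f(\U)+\ip{\nabla f(\U)}{\X^*-\U}+2\beta\le f^*+2\beta .\]
So $K=\lceil\theta_0^{-1}\log(2/\theta_0^2)\rceil$ satisfies \eqref{eq:K}.

\section{Provable Bounds on the Low-Rank Errors}\label{sec:errors}

Nothing in this section uses Assumption \ref{ass:gap} or a warm start. We first bound the error of each operation separately.

\begin{lemma}\label{lem:meg}
In the setting of Definition \ref{def:meg}, for every $\U\in\mS_n$,
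\[\eta\ip{\G}{\Z_+-\U}\le B(\U,\Z)-B(\U,\Z_+)-B(\Z_+,\Z)+\psi(\Z_+).\]
\end{lemma}
\begin{proof}
We have $\nabla\omega(\Z_+)=\sum_{i\le r}(\phi_i-\nu)_+\bu_i\bu_i^\top$. Put $\N=\M-\nu\I-\nabla\omega(\Z_+)$. It has the same eigenvectors as $\M$, with eigenvalues $\min\{\phi_i-\nu,0\}$ for $i\le r$ and $\lambda_i(\M)-\nu$ for $i>r$. Hence $\ip{\N}{\Z_+}=0$, and by Lemma \ref{lem:psi}(a),
\[\lambda_1(\N)\le(\phi_r-\nu)_+=\log\big(1+r\lambda_r(\Z_+)\big)\le r\lambda_r(\Z_+)\le\psi(\Z_+).\]
Since $\eta\G=\nabla\omega(\Z)-\nabla\omega(\Z_+)-\nu\I-\N$ and $\trace(\Z_+-\U)=0$,
\[\eta\ip{\G}{\Z_+-\U}=\ip{\nabla\omega(\Z)-\nabla\omega(\Z_+)}{\Z_+-\U}+\ip{\N}{\U}.\]
The first term equals $B(\U,\Z)-B(\U,\Z_+)-B(\Z_+,\Z)$ by the definition of $B$. The second is at most $\lambda_1(\N)$.
\end{proof}

\begin{lemma}\label{lem:merge}
In the setting of Definition \ref{def:merge}, let $m=\tau_R(\W)$ and $b=\lambda_{R-r+1}(\W)$. Then $\psi(\W_+)\ge\psi(\W)$, and
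\[\ip{\G}{\W_+-\W}+2\beta\|\W_+-\W\|_*^2\le32\beta m(m+b).\]
\end{lemma}
\begin{proof}
We may assume $q\ge1$. Then $m=\sum_ja_j$ and $a_j\le b_j\le b$.

Let $\rho=\psi(\W)/r$. Lemma \ref{lem:psi}(a) with $N=R-r+1\ge2r$ gives $\rho\ge2b\ge a_j+b_j$. So the merge does not change $\sum_i\min\{\lambda_i,\rho\}$. Applying Lemma \ref{lem:psi}(c) to $\W$ and then to $\W_+$ gives $\psi(\W_+)\ge r\rho=\psi(\W)$.

Let $s=b_1+\dots+b_p$. For $j\le p$ we have $d_j\ge32\beta s$. For $j>p$ we have $d_j\le d_{p+1}<32\beta(s+b)$, by the maximality of $p$. Therefore
\[\ip{\G}{\W_+-\W}=\sum_{j>p}a_jd_j-\sum_{j\le p}b_jd_j\le32\beta\big(m(s+b)-s^2\big).\]
Also $\|\W_+-\W\|_*\le2(m+s)$. The claim follows from the identity
\[32\big(m(s+b)-s^2\big)+8(m+s)^2=32m(m+b)-24(s-m)^2.\qedhere\]
\end{proof}

The next lemma is the main step. It charges both errors to the increase of the tail mass.

\begin{lemma}\label{lem:step}
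Let $\boldsymbol\xi_t=\G_t-\nabla f(\Y_t)$ and $e_t=\theta_t\ip{\boldsymbol\xi_t}{\X^*-\Z_t}+\|\boldsymbol\xi_t\|_2^2/(2\beta)$. For every $\kappa\ge44\beta\theta_t+96\beta\psi_t/R$,
\begin{equation}\label{eq:step}
h_{t+1}-\kappa\psi_{t+1}+\gamma_tB_{t+1}\le(1-\theta_t)(h_t-\kappa\psi_t)+\gamma_tB_t+e_t .
\end{equation}
\end{lemma}
\begin{proof}
Write $\theta=\theta_t$, $m=\tau_R(\W_t)$, $b=\lambda_{R-r+1}(\W_t)$ and $J=\psi_{t+1}-(1-\theta)\psi_t$. We first claim that
\begin{equation}\label{eq:inflow}
m\le\theta,\qquad b\le3\psi_t/R,\qquad J\ge\max\{\theta\psi(\Z_{t+1}),\,m\}.
\end{equation}
Since $\rank(\X_t)\le R$, Weyl's inequality gives $\lambda_{R+j}(\W_t)\le\theta\lambda_j(\Z_{t+1})$, and so $m\le\theta$. Since $\rank(\Z_{t+1})\le r$, it also gives $b\le\lambda_{R-2r+1}(\X_t)$. As $R-2r+1\ge\max\{r,R/3\}$, Lemma \ref{lem:psi}(a) yields $b\le3\psi_t/R$.

By Lemma \ref{lem:merge}, $J\ge\psi(\W_t)-(1-\theta)\psi_t$. This is at least $\theta\psi(\Z_{t+1})$ by Lemma \ref{lem:psi}(b). Moreover, $\lambda_i(\W_t)\ge(1-\theta)\lambda_i(\X_t)$ for all $i$, and $\tau_R(\X_t)=0$. Hence $\tau_j(\W_t)\ge(1-\theta)\tau_j(\X_t)+m$ for every $j<r$. Multiplying by $r/(r-j)\ge1$ and minimizing over $j$ gives $\psi(\W_t)\ge(1-\theta)\psi_t+m$. This proves \eqref{eq:inflow}.

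By smoothness and Young's inequality,
\[f(\X_{t+1})\le f(\Y_t)+\ip{\G_t}{\X_{t+1}-\Y_t}+\beta\|\X_{t+1}-\Y_t\|_*^2+\|\boldsymbol\xi_t\|_2^2/(2\beta).\]
Substituting $\X_{t+1}-\Y_t=\theta(\Z_{t+1}-\Z_t)+(\X_{t+1}-\W_t)$ gives $f(\X_{t+1})\le A_1+A_2+A_3+e_t$, where
\begin{align*}
A_1&=f(\Y_t)+\theta\ip{\nabla f(\Y_t)}{\X^*-\Z_t},\\
A_2&=\theta\ip{\G_t}{\Z_{t+1}-\X^*}+2\beta\theta^2\|\Z_{t+1}-\Z_t\|_*^2,\\
A_3&=\ip{\G_t}{\X_{t+1}-\W_t}+2\beta\|\X_{t+1}-\W_t\|_*^2 .
\end{align*}
Since $\theta(\X^*-\Z_t)=(1-\theta)\X_t+\theta\X^*-\Y_t$, convexity gives $A_1\le(1-\theta)f(\X_t)+\theta f^*$. Lemma \ref{lem:entropy} gives $\gamma_tB(\Z_{t+1},\Z_t)\ge2\beta\theta^2\|\Z_{t+1}-\Z_t\|_*^2$. So by Lemma \ref{lem:meg} and \eqref{eq:inflow},
\[A_2\le\gamma_t(B_t-B_{t+1})+\gamma_t\psi(\Z_{t+1})\le\gamma_t(B_t-B_{t+1})+12\beta\theta J .\]
By Lemma \ref{lem:merge} and \eqref{eq:inflow}, $A_3\le32\beta(\theta+3\psi_t/R)J$. Adding the three bounds and using $J\ge0$, we obtain $h_{t+1}\le(1-\theta)h_t+\gamma_t(B_t-B_{t+1})+\kappa J+e_t$, which is \eqref{eq:step}.
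\end{proof}

It remains to solve a recursion of this form.

\begin{lemma}\label{lem:rec}
Assume \eqref{eq:K}, and let $T>K$ and $\epsilon\ge0$. Suppose that real numbers $x_t$ and $y_t\in[0,D]$ satisfy $x_0\le h_0$ and
\[x_{t+1}+\gamma_ty_{t+1}\le(1-\theta_t)x_t+\gamma_ty_t+\theta_t\epsilon\qquad(0\le t<T).\]
Then $x_T\le52\beta D/(T-K)^2+\epsilon$.
\end{lemma}
\begin{proof}
We have $\theta_{t-1}^{-2}\ge(\theta_t^{-1}-\frac12)^2\ge\theta_t^{-2}(1-\theta_t)$. Thus $1-\theta_t\le\theta_t^2/\theta_{t-1}^2$, or equivalently $\gamma_t\ge(1-\theta_t)\gamma_{t-1}$. Let $u_t=x_t+\gamma_{t-1}(y_t-D)-\epsilon$. Because $y_t\le D$,
\[u_{t+1}\le(1-\theta_t)(x_t-\epsilon)+\gamma_t(y_t-D)\le(1-\theta_t)u_t .\]
Since $u_0\le h_0$, condition \eqref{eq:K} gives
\[u_T\le h_0\prod_{t<T}(1-\theta_t)\le h_0e^{-\theta_0K}\,\theta_{T-1}^2/\theta_0^2\le\beta\theta_{T-1}^2 .\]
Hence $x_T\le u_T+\gamma_{T-1}D+\epsilon\le13\beta D\theta_{T-1}^2+\epsilon$. Finally, $\theta_{T-1}\le2/(T-K)$.
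\end{proof}

\section{Provable Global Convergence with Deterministic Updates}\label{sec:det}

Our first theorem holds for every smooth convex objective.

\begin{theorem}[no assumptions]\label{thm:global}
Run Algorithm \ref{alg:main} with exact gradients, $\theta_0=1/R$, and $K$ satisfying \eqref{eq:K}. Then for all $T>K$,
\[f(\X_T)-f^*\le\frac{140\beta}{R}\,\psi(\X_T)+\frac{52\beta D}{(T-K)^2}\le\frac{140\beta}{R}+\frac{52\beta D}{(T-K)^2}.\]
If Assumption \ref{ass:gap} holds with some $\delta\ge280\beta/R$, then $f(\X_T)-f^*\le104\beta D/(T-K)^2$.
\end{theorem}
\begin{proof}
Since $\theta_t\le1/R$ and $\psi_t\le1$, Lemma \ref{lem:step} applies at every step with $\kappa=140\beta/R$ and $e_t=0$. Lemma \ref{lem:rec} with $x_t=h_t-\kappa\psi_t$, $y_t=B_t$ and $\epsilon=0$ gives the first claim. If $\delta\ge2\kappa$, then $\kappa\psi_T\le h_T/2$ by Lemma \ref{lem:psi}(d), which gives the second.
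\end{proof}

These parameters do not depend on $\delta$. Also, $\psi(\X_T)$ can be read off the stored eigenvalues, so the first bound is a certificate that can be evaluated during the run.

The main theorem covers every rank budget.

\begin{theorem}[main]\label{thm:main}
Suppose that Assumption \ref{ass:gap} holds. Run Algorithm \ref{alg:main} with exact gradients, $\theta_0\le\min\{\frac12,\frac{\delta}{200\beta}\}$, and $K$ satisfying \eqref{eq:K}. If
\begin{equation}\label{eq:basin}
\min\{\delta,\ f(\X_0)-f^*\}\le\frac{R\delta^2}{1000\beta},
\end{equation}
then for all $T>K$,
\[f(\X_T)-f^*\le\frac{104\,\beta\,(1+\log(1+r))}{(T-K)^2}.\]
\end{theorem}
\begin{proof}
Call a time $t$ \emph{safe} if $\psi_t\le R\delta/(400\beta)$. At a safe time $44\beta\theta_t+96\beta\psi_t/R\le0.46\,\delta$, so \eqref{eq:step} holds with $\kappa=\delta/2$. Define
\[\Phi_t=h_t-\tfrac\delta2\psi_t,\qquad V_t=\Phi_t+\gamma_{t-1}B_t .\]
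By Lemma \ref{lem:psi}(d),
\begin{equation}\label{eq:V}
V_t\ge\Phi_t\ge h_t/2\ge\delta\psi_t/2\ge0 .
\end{equation}
Since $\gamma_t\le\gamma_{t-1}$, it follows from \eqref{eq:step} that
\begin{equation}\label{eq:Vdec}
V_{t+1}\le V_t+e_t\qquad\text{at every safe time }t .
\end{equation}

We show that all times are safe. If the minimum in \eqref{eq:basin} is $\delta$, then $R\ge1000\beta/\delta$, and this follows from $\psi_t\le1$. Otherwise, using $D\le2R/3$,
\[V_0\le h_0+12\beta\theta_0^2D\le\frac{R\delta^2}{1000\beta}+\frac{R\delta^2}{5000\beta}\le\frac{R\delta^2}{800\beta}.\]
By \eqref{eq:V}, any time with $V_t\le V_0$ is safe. Here $e_t=0$, so \eqref{eq:Vdec} and induction show that all times are safe.

Lemma \ref{lem:rec} with $x_t=\Phi_t$, $y_t=B_t$ and $\epsilon=0$ now bounds $\Phi_T$, and $h_T\le2\Phi_T$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $\X^*$ satisfies strict complementarity with gap $\delta\le\beta/2$. Take $r=2r^*$, $R=\max\{6r^*,\lceil2000\beta/\delta\rceil\}\le n$, $\theta_0=\delta/(400\beta)$, and the cold start with its value of $K$. Then Algorithm \ref{alg:main} reaches error $\epsilon$ in
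\[O\Big(\frac\beta\delta\log\frac\beta\delta+\sqrt{\frac{\beta\log(1+r^*)}{\epsilon}}\Big)\]
iterations, using $O(n(r^*+\beta/\delta))$ storage.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with Assumption \ref{ass:gap} for the parameters $(2r^*,\delta/2)$.
\end{proof}

\begin{remark}
Condition \eqref{eq:basin} covers the ball used in \cite{GK}. Assume strict complementarity with gap $\delta$, and let $S(\X^*\|\X)\le\rho_0^2$ with $\rho_0$ as in \eqref{eq:GKradius}. Let $\bP$ be the projection onto the range of $\X^*$. Relative entropy does not increase under measurements \cite{Watrous}, so $S(\X^*\|\X)\ge-\log\ip{\bP}{\X}\ge\ip{\I-\bP}{\X}$. Optimality gives $\nabla f(\X^*)-\lambda_n(\nabla f(\X^*))\I\preceq2G(\I-\bP)$. By smoothness, Pinsker's inequality and $\rho_0\le\delta/(8(\beta+G))$,
\[f(\X)-f^*\le(2G+\beta)\,S(\X^*\|\X)\le\delta^2/(32\beta).\]
So $\X$ satisfies \eqref{eq:basin} for the parameters $(2r^*,\delta/2)$ as soon as $R\ge125$.
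\end{remark}

\section{Provable Convergence with Stochastic Updates}\label{sec:stoch}

Now let $\G_t$ be random, and let $\E_t$ denote expectation conditioned on everything that precedes $\G_t$. Safe times, $\Phi_t$ and $V_t$ are defined as in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:stoch}
Suppose that Assumption \ref{ass:gap} holds, and choose $\theta_0$ and $K$ as in Theorem \ref{thm:main}. Suppose that $\E_t[\boldsymbol\xi_t]=0$ and $\E_t\|\boldsymbol\xi_t\|_2^2\le2\beta\theta_t\epsilon$ for all $t$. Fix $T>K$, and let $\mathcal E$ be the event that all times $t<T$ are safe. Then
\[\E\big[(f(\X_T)-f^*)\mathbf 1_{\mathcal E}\big]\le\frac{104\beta D}{(T-K)^2}+2\epsilon .\]
If $R\ge400\beta/\delta$, then $\mathcal E$ always holds. For every $R\ge3r$,
\[\Pr(\mathcal E^c)\le\frac{800\beta}{R\delta^2}\Big(h_0+12\beta\theta_0^2D+\epsilon\sum_{t<T}\theta_t\Big).\]
\end{theorem}
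\begin{proof}
The assumptions on the noise give $\E_t[e_t]\le\theta_t\epsilon$. Let $\chi_t$ be the indicator that all times before $t$ are safe. Then $\chi_{t+1}\le\chi_t$, and $\chi_{t+1}$ is determined before $\G_t$ is drawn. Multiply \eqref{eq:step}, with $\kappa=\delta/2$, by $\chi_{t+1}$ and take expectations. Since $\Phi_t,B_t\ge0$, the numbers $x_t=\E[\chi_t\Phi_t]$ and $y_t=\E[\chi_tB_t]$ satisfy the hypothesis of Lemma \ref{lem:rec}. Together with $h_T\le2\Phi_T$, this proves the first claim. The second follows from $\psi_t\le1$.

By \eqref{eq:V} and \eqref{eq:Vdec}, the process $V_t+\epsilon\sum_{j=t}^{T-1}\theta_j$, stopped at the first unsafe time or at $T$, is a nonnegative supermartingale. By \eqref{eq:V}, its final value exceeds $R\delta^2/(800\beta)$ on $\mathcal E^c$. Markov's inequality gives the last claim.
\end{proof}

Since $\sum_{t<T}\theta_t=O(1+\theta_0K+\log T)$, the basin for small $R$ has the same order as in the deterministic case when $\epsilon$ is small. For large $R$ we obtain the following sample complexity.

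\begin{corollary}
Suppose that Assumption \ref{ass:gap} holds with $\delta\le\beta/2$, that $R\ge400\beta/\delta$, and that $h_0=O(\beta)$. Suppose that the oracle returns independent unbiased gradients whose noise satisfies $\E\|\boldsymbol\xi\|_2^2\le\sigma^2$. Then for $\epsilon\le\beta$, expected error $O(\epsilon)$ is reached with
\[O\Big(\sigma^2\log n\Big(\frac{D}{\epsilon^2}+\frac{\beta}{\delta^2\epsilon}\log\frac\beta\delta\Big)+\frac\beta\delta\log\frac\beta\delta+\sqrt{\frac{\beta D}{\epsilon}}\Big)\]
stochastic gradients.
\end{corollary}
\begin{proof}
For $p\ge2$, the squared Schatten $p$-norm is $2(p-1)$-smooth with respect to that norm \cite{BCL}. Hence $\E\|\sum_i\boldsymbol\xi^{(i)}\|_{S_p}^2\le(p-1)\sum_i\E\|\boldsymbol\xi^{(i)}\|_{S_p}^2$ for independent centered matrices. For $p=2\log n$ we have $\|\cdot\|_2^2\le\|\cdot\|_{S_p}^2\le e\|\cdot\|_2^2$. So the average of $L$ samples has $\E\|\boldsymbol\xi\|_2^2\le2e\sigma^2\log(n)/L$.

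Use mini-batches of size $L_t=1+\lfloor e\sigma^2\log(n)/(\beta\theta_t\epsilon)\rfloor$. Take $\theta_0=\delta/(200\beta)$, $K=O(\theta_0^{-1}\log\theta_0^{-1})$ satisfying \eqref{eq:K}, and $T=K+\lceil\sqrt{\beta D/\epsilon}\rceil$. Theorem \ref{thm:stoch} gives expected error at most $106\epsilon$. The bound on $\sum_{t<T}L_t$ follows from
\[\sum_{t<T}\theta_t^{-1}\le T/\theta_0+(T-K)^2=O\big(\theta_0^{-2}\log\theta_0^{-1}+\beta D/\epsilon\big).\qedhere\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both constructions hide an optimal solution behind a smoothed maximum. For $w>0$, let $H_w$ be the function with $H_w(0)=0$ and $H_w'(z)=\min\{z_+/w,1\}$.

\begin{lemma}\label{lem:max}
Let $\ell$ be affine, and let $g$ be convex and $\beta'$-smooth on $\mS_n$. Suppose that $\|\nabla g-\nabla\ell\|_2\le\Lambda$ at all points of $\mS_n$ where $0\le g-\ell\le w$. Then $f=\ell+H_w(g-\ell)$ is convex and $(\beta'+\Lambda^2/w)$-smooth on $\mS_n$, and $\ell\le f\le\max\{g,\ell\}$. Where $g\le\ell$, we have $(f,\nabla f)=(\ell,\nabla\ell)$. Where $g\ge\ell+w$, we have $(f,\nabla f)=(g-w/2,\nabla g)$.
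\end{lemma}
\begin{proof}
The function $H_w$ is convex and nondecreasing, so $f$ is convex. We have
\[\nabla f=\nabla\ell+H_w'(g-\ell)\,(\nabla g-\nabla\ell).\]
This is Lipschitz along any segment from $\X$ to $\Y$ in $\mS_n$. Since $0\le H_w'\le1$, and $H_w'$ has slope $1/w$ on $[0,w]$ and slope zero elsewhere, its derivative has spectral norm at most $(\beta'+\Lambda^2/w)\|\X-\Y\|_*$ almost everywhere. The remaining claims follow from the definition of $H_w$.
\end{proof}

\subsection{The rank and the basin are optimal}

A \emph{rank-$R$ method} is any rule, possibly randomized, that chooses query points $\X\in\mS_n$ from the previous answers $(f(\X),\nabla f(\X))$. Each query must satisfy $\rank(\X-c\I)\le R$ for some scalar $c$. The output counts as a query. Memory and computation are unrestricted. The method of \cite{GK} and first-order methods on a Burer--Monteiro factorization are of this type. Algorithm \ref{alg:main} is a rank-$(R+r)$ method.

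\begin{theorem}\label{thm:rank}
Let $R\ge2$ and $n=2d+1$ with $d\ge2R$. Suppose that $\mu:=364(R+16)\delta/\beta<1$. There are a matrix $\X_0\in\mS_n$ of rank $R$ and a family of convex $\beta$-smooth functions with the following properties.
\begin{enumerate}
\item[(a)] Each function has a rank-two optimal solution that satisfies strict complementarity with gap $\delta$, and $\X_0$ has error at most $117\mu\delta$.
\item[(b)] For every rank-$R$ method making $T$ queries, there is a function in the family on which, with probability at least $1-\sqrt2\,Te^{-7d\delta/\beta}$, all queries have error at least $\mu\delta/2$.
\end{enumerate}
\end{theorem}

Note that $\mu\delta=\Theta(R\delta^2/\beta)$. So the right-hand side of \eqref{eq:basin} cannot be increased by more than a constant factor, and global convergence in a subexponential number of queries requires $R=\Omega(\beta/\delta)$. Choosing $\delta$ so that $\mu=1/2$ shows that the floor $\beta/R$ in Theorem \ref{thm:global} is optimal. Taking $\delta$ small shows that no basin is valid uniformly in the gap.

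\begin{proof}
Split $\reals^n$ orthogonally into the span of a unit vector $\be$ and two subspaces $E$ and $F$ of dimension $d$. Let $\bP=\I-\be\be^\top$, and let $\Q$ be the projection onto $F$. Set
\[L=\beta/28,\qquad\alpha=\delta/L,\qquad N=R+16,\qquad w=\mu\delta,\]
so that $\mu=13N\alpha$. For a unit vector $\bv\in E$, write $x=\ip{\bP}{\X}$ and $y=\bv^\top\X\bv$, and define
\begin{align*}
g_0(\X)&=\tfrac L2\big(\|\bP\X\bP\|_F^2+\ip{\Q}{\X}^2+(x-\mu)^2\big),\\
g(\X)&=g_0(\X)-\tfrac L2(y-\alpha)_+^2,\qquad \ell(\X)=\delta(x-y+\mu).
\end{align*}
The family consists of the functions $f_{\bv}=\ell+H_w(g-\ell)$. On $\mS_n$ we have $0\le y\le x$, and so $\mu\delta\le\ell\le\delta(x+\mu)$.

\emph{Convexity and smoothness.} We have $\|\bP\X\bP\|_F^2=y^2+\|\bP\X\bP-y\bv\bv^\top\|_F^2$, and $y^2-(y-\alpha)_+^2$ is convex and nonnegative. So $g$ is convex on $\mbS^n$, and $g\ge\frac L2(x-\mu)^2\ge0$. Its second derivative in a direction $\A$ is at most $3L\|\A\|_*^2$. Hence $g$ is $3L$-smooth on all of $\mbS^n$, and being nonnegative it satisfies $\|\nabla g\|_2^2\le6Lg$.

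Suppose that $\X\in\mS_n$ and $g\le\ell+w$. Then $\frac L2(x-\mu)^2\le\delta(x+2\mu)$. If $x\ge2\mu$, the left side is at least $L\mu x/4=13N\delta x/4$ and the right side is at most $2\delta x$, which is impossible. So $x<2\mu$ and $g\le4w$. Since $Lw=13N\delta^2\ge234\delta^2$,
\[\|\nabla g-\nabla\ell\|_2\le\sqrt{24Lw}+\delta\le5\sqrt{Lw}.\]
By Lemma \ref{lem:max}, $f_{\bv}$ is convex and smooth with constant $3L+25L=\beta$.

\emph{Proof of (a).} Let $\X^*=(1-\mu)\be\be^\top+\mu\bv\bv^\top$. Then
\[g(\X^*)=\tfrac L2\big(\mu^2-(\mu-\alpha)^2\big)\le L\alpha\mu=\mu\delta=\ell(\X^*).\]
So $f_{\bv}(\X^*)=\mu\delta$, which is optimal because $f_{\bv}\ge\ell\ge\mu\delta$. The gradient there is $\delta(\bP-\bv\bv^\top)$, which has two zero eigenvalues and all others equal to $\delta$.

Let $\X_0=(1-\mu)\be\be^\top+\mu\bP_0/(R-1)$, where $\bP_0$ projects onto a fixed $(R-1)$-dimensional subspace of $E$. Then $\ell(\X_0)\le2\mu\delta$ and
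\[g(\X_0)\le\frac{L\mu^2}{2(R-1)}=\frac{13(R+16)}{2(R-1)}\,\mu\delta\le117\mu\delta .\]
Since $f_{\bv}\le\max\{g,\ell\}$, this proves (a).

\emph{Proof of (b).} Let $\X\in\mS_n$ satisfy $\rank(\X-c\I)\le R$. Then $c$ is an eigenvalue of $\X$, so $c\ge0$. The compression of $\X$ to $F$ has the eigenvalue $c$ with multiplicity at least $d-R\ge d/2$, so $dc\le2\ip{\Q}{\X}$. The compression to $E\oplus F$ has at most $R$ eigenvalues different from $c$. Hence
\[x\le\sqrt R\,\|\bP\X\bP\|_F+2dc\le\sqrt R\,\|\bP\X\bP\|_F+4\ip{\Q}{\X}.\]
By Cauchy--Schwarz, $x^2\le N(\|\bP\X\bP\|_F^2+\ip{\Q}{\X}^2)$. Similarly, $x+2\mu=3x-2(x-\mu)$ gives $(x+2\mu)^2\le13(x^2+(x-\mu)^2)$. Therefore
\[g_0(\X)\ge\frac{L(x+2\mu)^2}{26N}\ge\frac{L\mu}{13N}(x+2\mu)=\delta(x+2\mu)\ge\ell(\X)+w .\]
If also $y\le\alpha$, then $g$ and $g_0$ have the same value and gradient at $\X$. By Lemma \ref{lem:max}, the answer at $\X$ is then $(g_0(\X)-w/2,\nabla g_0(\X))$, which does not depend on $\bv$. The error of $\X$ is at least $w/2$.

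Draw $\bv$ uniformly from the unit sphere of $E$. For every unit $\bu\in\reals^n$, the even moments of $\sqrt d\,\bu^\top\bv$ are at most those of a standard Gaussian. So $\E\exp(d(\bu^\top\bv)^2/4)\le\sqrt2$. By Jensen's inequality, $\E\exp(d\,\bv^\top\X\bv/4)\le\sqrt2$ for every fixed $\X\in\mS_n$, and so
\[\Pr(\bv^\top\X\bv>\alpha)\le\sqrt2\,e^{-\alpha d/4}=\sqrt2\,e^{-7d\delta/\beta}.\]
Run the method with the answers $(g_0-w/2,\nabla g_0)$. The resulting queries are independent of $\bv$. With probability at least $1-\sqrt2\,Te^{-7d\delta/\beta}$ they all have $y\le\alpha$. In that event they are also the queries of the run on $f_{\bv}$, and all have error at least $w/2$. Averaging over $\bv$ gives a single $\bv$ for which (b) holds.
\end{proof}

\subsection{The burn-in is nearly optimal}

Our last result places no restriction on the rank. It adapts the local smoothing argument of Guzm\'an and Nemirovski \cite{GN} so that strict complementarity holds.

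\begin{theorem}\label{thm:burnin}
Let $k\ge2$ and $n=2^k$. For every deterministic first-order method there is a convex $\beta$-smooth function on $\mS_n$, with a rank-one optimal solution satisfying strict complementarity with gap $\delta$, such that $\beta/\delta=64k\log(1+k)+48$ and each of the first $k$ queries has error at least $\delta$.
\end{theorem}

Thus any such dimension-independent guarantee needs $\Omega\big(\frac\beta\delta/\log\frac\beta\delta\big)$ iterations.

\begin{proof}
On the simplex in $\reals^k$ define $\varphi(p)=\sum_j[(p_j+1/k)\log(1+kp_j)-p_j]$. The values of $\varphi$ and of its partial derivatives lie in $[0,\log(1+k)]$. Its Hessian is diagonal with entries $1/(p_j+1/k)$, so by Cauchy--Schwarz it is $\frac12$-strongly convex in the $\ell_1$ norm. Let $a=1/(4k\log(1+k))$ and
\[\Gamma(u)=\max_p\{\ip{p}{u}-a\varphi(p)\}.\]
Then $\Gamma$ is convex and $\max_ju_j-\frac1{4k}\le\Gamma(u)\le\max_ju_j$. Its gradient is the maximizer $p$, and is $(2/a)$-Lipschitz from $\ell_\infty$ to $\ell_1$. The optimality conditions give $p_j=0$ whenever $u_j<\max_iu_i-\frac1{4k}$. So $\Gamma(u)$ and $\nabla\Gamma(u)$ can be computed without knowing the values of such coordinates.

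Index the coordinates of $\reals^n$ by $\varsigma\in\{\pm1\}^k$, and let $y_i(\X)=\sum_\varsigma\varsigma_i\X_{\varsigma\varsigma}$. For a permutation $\pi$ of $\{1,\dots,k\}$ and signs $s_j$, define
\[u_j(\X)=-s_jy_{\pi(j)}(\X)-\frac{j}{2k},\qquad g(\X)=\Gamma(u(\X)).\]
Since $|y_i(\X)|\le\|\X\|_*$, the function $g$ is convex and $8k\log(1+k)$-smooth, and $\|\nabla g\|_2\le1$. Define $\varsigma^*$ by $\varsigma^*_{\pi(j)}=s_j$, and let $\X^*$ be the projection onto that coordinate. Set
\[\ell(\X)=-1+\tfrac18\big(1-\ip{\X^*}{\X}\big),\qquad f=\ell+H_{1/4}(g-\ell).\]
By Lemma \ref{lem:max} with $\Lambda=9/8$, $f$ is convex and $\beta$-smooth for $\beta=8k\log(1+k)+6$. We have $g(\X^*)\le-1=\ell(\X^*)$, and $\ell\ge-1$ on $\mS_n$. So $\X^*$ is optimal, with $f^*=-1$ and $\nabla f(\X^*)=-\X^*/8$. The gap is $\delta=1/8$.

We choose $\pi$ and the signs during the run. Given the $t$-th query $\X_t$, let $\pi(t)$ be an unused index $i$ that maximizes $|y_i(\X_t)|$, and choose $s_t$ so that $-s_ty_{\pi(t)}(\X_t)\ge0$. Whatever the later choices are, $u_j(\X_t)\le u_t(\X_t)-\frac1{2k}$ for all $j>t$. So $g(\X_t)$ and $\nabla g(\X_t)$ are determined by the choices already made. Moreover,
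\[g(\X_t)\ge-\tfrac12-\tfrac1{4k}\ge-\tfrac58\ge\ell(\X_t)+\tfrac14 .\]
By Lemma \ref{lem:max}, the answer $(g(\X_t)-\frac18,\nabla g(\X_t))$ is therefore correct for the final function $f$, and $f(\X_t)-f^*\ge\frac14\ge\delta$.
\end{proof}

\end{document}
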